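\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\def\im{\mathrm{i}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\O{\mathcal{O}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\erfc{\operatorname{erfc}}

\begin{document}

\title[The converse of Berry's law]{The converse of Berry's law\\ and the limits of its universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
According to M.~V.~Berry, the small exponential born at a Stokes line emerges from the remainder of an optimally truncated series with an error function as its multiplier. This law has been proved for many special functions, integrals and differential equations. In this paper, we study it for series which need not have any such origin. We first prove a converse: if the Stokes multiplier of an arbitrary power series has a limiting shape at all, then that shape is the error function, and R.~B.~Dingle's rules follow. This leads to a necessary and sufficient condition for Berry's law. For Borel sums with a single dominant singularity of arbitrary type, we show that the law holds for almost all orders of truncation if the coefficients have no long gaps and the Stokes jump has $o(\sqrt r)$ zeros of modulus at most $r$ near the Stokes line. Finally, we determine when Berry's original inference from the late terms is legitimate. Factorial-over-power late terms imply the error function law if the Borel transform is $\O(\e^{C/d})$ at distance $d$ from its singularity. Once $C$ is allowed to tend to infinity, however slowly, there is a resurgent series with coefficients $a_n\sim n!$ whose Stokes multipliers approach every entire function.
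\end{abstract}
\maketitle

\section{Introduction}

When a function with a divergent asymptotic expansion is continued across a Stokes line, an exponentially small term enters its representation. In his book \cite{Dingle1973}, R.~B.~Dingle described this event by rules which refer only to the terms of the series and to the small exponential. The simplest illustration is Euler's series,
\[
f(z)=\int_0^{+\infty}\frac{\e^{-s}}{z-s}\d s\sim\sum_{n=0}^\infty\frac{n!}{z^{n+1}},\qquad -2\pi<\arg z<0 .
\]
As $\arg z$ increases through $0$, the function $f(z)$ acquires the term $\rho(z)=2\pi\im\e^{-z}$. This happens on the ray where the late terms have a common phase (Dingle's first rule), which is also the ray where $\rho(z)$ is maximally subdominant (the second rule). On the ray itself, $\rho(z)$ is to be counted with weight $\frac12$ (the ``final main rule'').

M.~V.~Berry \cite{Berry1989} resolved the discontinuity. Let $R_N(z)$ be the remainder after $N$ terms, and let $\mathcal S_N(z)=R_N(z)/\rho(z)$. The truncation is optimal when $|z|$ is close to $N$, and then
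\begin{equation}\label{berry}
\mathcal S_N\big(N\e^{\im w\sqrt{2/N}}\big)\to\tfrac12\erfc(-w)\qquad (N\to\infty),
\end{equation}
where $\erfc$ is the complementary error function. Berry's argument uses only the fact that the late coefficients behave like a factorial divided by a power. He replaced them by this approximation and summed the tail of the series by Borel's method. Since such late terms are ubiquitous, he concluded that the law is universal.

Rigorous proofs have since been given in a number of settings: by F.~W.~J.~Olver \cite{Olver1991} for the generalised exponential integral, by W.~G.~C.~Boyd \cite{Boyd1990} using Stieltjes transforms, by J.~B.~McLeod \cite{McLeod1992} for second-order linear equations, and by O.~Costin and M.~D.~Kruskal \cite{CK1999} for non-resonant non-linear systems. A recent general treatment is included in the paper of C.~J.~Howls, J.~R.~King, G.~Nemes and A.~B.~Olde Daalhuis \cite{HKNOD2025}. In all these settings, the form of the small exponential is known in advance, typically because the Borel transform has algebraic or logarithmic singularities. There are also results in the opposite direction. S.~J.~Chapman \cite{Chapman1996} found an example whose smoothing function is the integral of the exponential of a polynomial of higher degree. Nemes \cite{Nemes2022} showed that the sub-subdominant exponentials of the gamma function violate the final main rule, and that they emerge from hyperasymptotic remainders according to polynomials in error functions. A further smoothing function for the higher-order Stokes phenomenon was found in \cite{HKNOD2025}.

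This leaves three basic questions. Which smoothing functions can an asymptotic series produce? What happens if nothing is known about the type of the Borel singularity? Do the late terms really determine the transition? To our knowledge, none of them has been settled in the literature.

In this paper, we give an answer to each. We prove that the error function is the only smoothing function that a power series can have. The function, the coefficients, the small exponential and the truncation rule are arbitrary, the Stokes line may be curved, and the result extends to any asymptotic scale satisfying a non-degeneracy condition. Dingle's rules are thus consequences of the mere existence of a limiting shape. For Borel sums, we show that the obstruction to Berry's law lies in the zeros of the Stokes jump. If there are $o(\sqrt r)$ of them up to modulus $r$, and the coefficients have no long gaps, then the law holds for almost all $N$. The answer to the third question is a sharp threshold. The late terms determine the transition if the Borel transform grows no faster than $\e^{C/d}$ at distance $d$ from its singularity. Immediately beyond this rate, a series with the late terms of Euler's series can display every conceivable transition along subsequences.

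The paper is arranged as follows. Section \ref{section2} contains the main result, the converse of Berry's law, together with the resulting criterion. Borel sums with an arbitrary singularity are treated in Section \ref{section3}. In Section \ref{section4}, we deduce the transition from the late terms, and in Section \ref{section5} we show that the growth condition used there cannot be relaxed. Some closing comments are made in Section \ref{section6}. The letters $c$ and $C$ denote positive constants which may change from line to line, and $\widehat{\mathbb C}$ is the Riemann surface of the logarithm.

\section{The converse of Berry's law}\label{section2}

Let $f,\rho,\phi_0,\phi_1,\ldots$ be analytic in a domain $\mathcal D\subset\widehat{\mathbb C}$, in which $\rho$ and the $\phi_n$ have no zeros. For arbitrary complex numbers $a_n$, we put
\begin{equation}\label{defs}
R_N(z)=f(z)-\sum_{n=0}^{N-1}a_n\phi_n(z),\qquad \mathcal S_N(z)=\frac{R_N(z)}{\rho(z)},\qquad \chi_N(z)=z\frac{\d}{\d z}\log\frac{\rho(z)}{\phi_N(z)} .
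\end{equation}
No relation between $f$, $\rho$ and the series is assumed.

To observe a transition on the circle $|z|=\e^x$, one has to choose a direction $\theta(x)\in\mathbb R$, an angular width $h(x)>0$ and a number of terms $N(x)$. We call such a triple a \emph{frame} if $\theta$ and $h$ are continuously differentiable, $h$, $h'$ and $\theta'$ tend to $0$ as $x\to+\infty$, and $N(x)$ is non-decreasing and takes every large integer value. We write
\[
z(x,w)=\exp\left(x+\im\theta(x)+\im h(x)w\right),
\]
and suppose that $z(x,w)\in\mathcal D$ for bounded complex $w$ and large $x$. For Euler's series one takes $\theta=0$, $h=\sqrt2\,\e^{-x/2}$ and $N=\lfloor \e^x\rfloor$. It follows from the definition that if $t$ is real and $x'=x+th(x)$, then
\begin{equation}\label{shift}
h(x')\sim h(x),\qquad z(x,w)=z\left(x',w+\im t+o(1)\right)
\end{equation}
as $x\to+\infty$, uniformly for bounded $t$ and $w$.

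We say that the Stokes multiplier \emph{has the profile} $S$ if
\[
\mathcal S_{N(x)}(z(x,w))\to S(w)\qquad(x\to+\infty)
\]
locally uniformly in some strip $|\Im w|<\eta$, and $S(w)$ tends to $0$ as $w\to-\infty$ and to $1$ as $w\to+\infty$ along the real axis. By Vitali's theorem, it is enough to have convergence for real $w$ and local boundedness in an arbitrarily thin strip.

Finally, the scale $\phi_n$ is called \emph{non-degenerate} if there are numbers $d_n>0$ such that
\begin{equation}\label{nondeg}
\chi_{N+1}(z)-\chi_N(z)=d_N(1+o(1)),\qquad N=N(x),\quad z=z(x,w),
\end{equation}
uniformly for bounded $w$. This says that $\phi_N/\phi_{N+1}$ behaves like a power of $z$ across the transition region. It holds in every frame if $\phi_n(z)=z^{-n-1}$ or, more generally, if the $\phi_n$ are powers of $z$ with decreasing real exponents.

\begin{theorem}\label{converse}
Suppose that the scale is non-degenerate and that the Stokes multiplier has a profile $S$. Then there are constants $\alpha>0$ and $\beta\in\mathbb C$ such that
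\[
S(w)=\tfrac12\erfc(-\alpha w-\beta).
\]
Moreover,
\begin{equation}\label{crit}
\im h(x)\chi_{N(x)}(z(x,w))\to2\alpha(\alpha w+\beta)\qquad (x\to+\infty)
\end{equation}
locally uniformly in a strip about the real axis. Consequently, for $N=N(x)$ and $z=z(x,w)$ with $w$ in this strip,
\begin{equation}\label{intrinsic}
\mathcal S_N(z)=\frac12\erfc\bigg(\frac{-\im\chi_N(z)}{\sqrt{-2z\chi_N'(z)}}\bigg)+o(1).
\end{equation}
\end{theorem}

\begin{remark}
Dingle's rules can be read off from the theorem. Let $\phi_n(z)=z^{-n-1}$, so that $\chi_N=N+1+z\rho'/\rho$, and suppose for simplicity that $\beta$ is real. By \eqref{crit} and Hurwitz's theorem, $\chi_N$ vanishes at a point $z_\ast=z(x,-\beta/\alpha+o(1))$. At this point, the first derivative of $\log|\rho|$ with respect to $\arg z$ is zero, and the second is asymptotic to $2\alpha^2/h^2$. Thus $|\rho|$ has a local minimum on the circle through $z_\ast$, which is the second rule. We have $\mathcal S_N(z_\ast)\to\frac12$, which is the final main rule. Lastly, by \eqref{shift}, for $t>0$,
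\[
\frac{1}{\rho(z_\ast)}\sum_{N(x)\le n<N(x+th(x))}\frac{a_n}{z_\ast^{n+1}}\to-\frac{\im}{\sqrt\pi}\int_0^{\alpha t}\e^{y^2}\d y ,
\]
and similarly for $t<0$. Summed in blocks, the nearby terms therefore have a common phase, which is the first rule, and they are least at $n=N$. Even the optimality of the truncation is a conclusion.
\end{remark}

\begin{remark}
Some condition on the scale is needed, since with arbitrary analytic terms any entire profile can be manufactured by telescoping. The theorem shows that the smoothing functions of \cite{Chapman1996,HKNOD2025,Nemes2022}, other than the error function, are not profiles of any series in a non-degenerate scale. The closest analogue that we know of is in probability theory, where the only limit laws of exponential families are the normal and gamma laws \cite{BKR1999}. No positivity is available in our problem.
\end{remark}

In applications, the remainder is usually a Stieltjes transform of the small exponential (cf.~\cite{Boyd1990}). In that case the condition \eqref{crit}, which is akin to W.~K.~Hayman's admissibility \cite{Hayman1956}, is also sufficient.

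\begin{theorem}\label{criterion}
Let $\phi_n(z)=z^{-n-1}$, and fix a frame. Let $\mathcal C$ consist of a finite rectifiable arc, on which $\rho$ is continuous, followed by the curve $y\mapsto z(y,0)$. Assume that for $N=N(x)$ and $z=z(x,w)$, uniformly for bounded $w$,
\begin{equation}\label{stieltjes}
R_N(z)=\frac1{2\pi\im}\int_{\mathcal C}\rho(s)\Big(\frac sz\Big)^N\frac{\d s}{z-s}+o(\rho(z)),
\end{equation}
where $\mathcal C$ is indented so as to pass $z$ on the side of larger argument. Then the Stokes multiplier has a profile if and only if \eqref{crit} holds, for some $\alpha>0$ and $\beta\in\mathbb C$, locally uniformly in a strip about the real axis.
\end{theorem}

The difficulty in Theorem \ref{converse} is that nothing is known about the individual terms of the series, nor about the number of terms involved in the transition. Both are handled by the following lemma.

\begin{lemma}\label{abel}
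Let $K\ge1$, and let $X_j$, $Y_j$ and $q_j\neq0$ be complex numbers such that, for $m\le j<n$,
\[
X_{j+1}-X_j=q_j(Y_{j+1}-Y_j),\qquad q_{j+1}=q_j\e^{\xi_j},\qquad |\xi_j|\le K\Re \xi_j .
\]
Then, with the maxima taken over $m\le j\le n$,
\begin{align}
|X_n-X_m-q_m(Y_n-Y_m)|&\le K(|q_n|-|q_m|)\max|Y_n-Y_j|,\label{abel1}\\
|Y_n-Y_m|&\le K|q_m|^{-1}\max|X_j-X_m|.\label{abel2}
\end{align}
\end{lemma}

\begin{proof}
From $|\e^{\pm\xi}-1|\le|\xi|\int_0^1\e^{\pm s\Re\xi}\d s$ we obtain
\[
|q_{j+1}-q_j|\le K(|q_{j+1}|-|q_j|),\qquad |q_j^{-1}-q_{j+1}^{-1}|\le K(|q_j|^{-1}-|q_{j+1}|^{-1}).
\]
It remains to insert these bounds into the identities
\begin{align*}
X_n-X_m&=q_m(Y_n-Y_m)+\sum_{j=m}^{n-1}(q_{j+1}-q_j)(Y_n-Y_{j+1}),\\
Y_n-Y_m&=q_n^{-1}(X_n-X_m)+\sum_{j=m}^{n-1}(q_j^{-1}-q_{j+1}^{-1})(X_{j+1}-X_m).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Let $\delta=\eta/3$, and let $x_k\to+\infty$ be any sequence. We write $h_k=h(x_k)$, $z_k(w)=z(x_k,w)$ and $n_k(t)=N(x_k+th_k)$. By \eqref{shift},
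\begin{equation}\label{translate}
\mathcal S_{n_k(t)}(z_k(w))\to S(w+\im t)
\end{equation}
uniformly for $|t|\le\delta$ and bounded $w$ with $|\Im w|\le\delta$. For large $k$, every integer between $n_k(t_1)$ and $n_k(t_2)$ is of the form $n_k(t)$ with $t$ between $t_1$ and $t_2$.

Fix $v$ and $w$ with $-\delta\le\Im v<\Im w\le\delta$, and put
\[
X_j=\mathcal S_j(z_k(w)),\qquad Y_j=\mathcal S_j(z_k(v)),\qquad q_j=\frac{(\phi_j/\rho)(z_k(w))}{(\phi_j/\rho)(z_k(v))}.
\]
Since $\mathcal S_{j+1}-\mathcal S_j=-a_j\phi_j/\rho$, we have $X_{j+1}-X_j=q_j(Y_{j+1}-Y_j)$. The coefficients have disappeared from this relation. By \eqref{shift} and \eqref{nondeg},
\[
q_{j+1}=q_j\exp\left(-\im h_kd_j(w-v)(1+o(1))\right)
\]
uniformly for $n_k(-\delta)\le j\le n_k(\delta)$. Hence Lemma \ref{abel} applies in this range for large $k$, with $K=2|w-v|/\Im(w-v)$. Writing $Q_k(t)=q_{n_k(t)}$, we also have
\begin{equation}\label{Qk}
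Q_k(t)=Q_k(0)\exp\left(-\im\tau_k(t)(w-v)(1+o(1))\right),\qquad \tau_k(t)=h_k\bigg(\sum_{j<n_k(t)}d_j-\sum_{j<n_k(0)}d_j\bigg).
\end{equation}
The functions $\tau_k$ are non-decreasing and do not depend on $v$ or $w$.

We first show that $\tau_k(t)$ is bounded in $k$ for each $t\in(-\delta,\delta)$. The $X_j$ and $Y_j$ are bounded by \eqref{translate}. Since $S$ is analytic and non-constant, there are $t_1\in(-\delta,t)$ and $t_2\in(t,\delta)$ with $S(w+\im t_1)\ne S(w+\im t)$ and $S(v+\im t_2)\neq S(v+\im t)$. The inequality \eqref{abel1}, with $m=n_k(t_1)$ and $n=n_k(t)$, gives $|X_n-X_m|\le K|q_n|\max|Y_n-Y_j|$, so that $|Q_k(t)|$ is bounded away from zero. The inequality \eqref{abel2}, with $m=n_k(t)$ and $n=n_k(t_2)$, shows that $|Q_k(t)|$ is bounded above. As this applies also to $t=0$, the claim follows on taking moduli in \eqref{Qk}. By Helly's theorem, we may pass to a subsequence along which $\tau_k$ converges pointwise on $(-\delta,\delta)$ to a non-decreasing function $\tau$, with $\tau(0)=0$.

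Now let $(v,w)$ be any pair as above with $S'(v)S'(w)\ne0$. Let $q$ be any limit point of $Q_k(0)$; it is finite and non-zero. Put $Q(t)=q\e^{-\im\tau(t)(w-v)}$. Passing to the limit in \eqref{abel1} by means of \eqref{translate}, we find that for $t<t'$
\[
\left|S(w+\im t')-S(w+\im t)-Q(t)\left(S(v+\im t')-S(v+\im t)\right)\right|\le C\left(|Q(t')|-|Q(t)|\right)(t'-t).
\]
We divide by $t'-t$ and let $t'\to t$. At every point of continuity of $\tau$, this gives
\begin{equation}\label{funceq}
S'(w+\im t)=q\,\e^{-\im\tau(t)(w-v)}S'(v+\im t).
\end{equation}
Taking moduli, we see that near $t=0$ the monotonic function $\tau$ agrees with a smooth function on a dense set. It is therefore smooth near $t=0$, and \eqref{funceq} holds for all small $t$. Setting $t=0$ yields $q=S'(w)/S'(v)$, and logarithmic differentiation at $t=0$ yields
\[
\frac{S''(w)}{S'(w)}-\frac{S''(v)}{S'(v)}=-\tau'(0)(w-v).
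\]
Since $\tau$ is independent of $v$ and $w$, it follows that $S'(w)=A\exp(-\frac12\tau'(0)w^2+A'w)$ with constants $A\neq0$ and $A'$. If $\tau'(0)$ were zero, $S$ could not have finite limits at both $+\infty$ and $-\infty$. Hence $\tau'(0)=2\alpha^2$ with $\alpha>0$, and the values of the limits give $S(w)=\frac12\erfc(-\alpha w-\beta)$.

The sequence $x_k$ was arbitrary, and so we have also proved that
\[
\frac{(\phi_{N(x)}/\rho)(z(x,w))}{(\phi_{N(x)}/\rho)(z(x,v))}\to\frac{S'(w)}{S'(v)}\qquad(x\to+\infty).
\]
Take $v=-\im\delta$. The constant $K$ is then locally bounded for $|\Im w|<\delta$, and by \eqref{abel2} so is the left-hand side. By Vitali's theorem the convergence is locally uniform in this strip, and logarithmic differentiation with respect to $w$ gives \eqref{crit}. One more differentiation shows that $-h^2z\chi_N'(z)\to2\alpha^2$, and \eqref{intrinsic} follows.
\end{proof}

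In the next proof, and later, we need the formula \cite[Eq.~7.7.2]{DLMF}
\begin{equation}\label{cauchy}
\frac{1}{2\pi\im}\int_{-\infty}^{+\infty}\frac{\e^{-u^2-\sigma^2}}{\im\sigma-u}\d u=\frac12\erfc(-\sigma),\qquad\sigma\in\mathbb C,
\end{equation}
in which the path passes above the pole.

\begin{proof}[Proof of Theorem \ref{criterion}]
The necessity is contained in Theorem \ref{converse}. Assume \eqref{crit}, and recall that $\chi_N=N+1+z\rho'/\rho$. Let $x'=x+th(x)$. Applying \eqref{crit} to the two representations $z(x,-\im t)=z(x',o(1))$ of the same point and subtracting, we obtain
\begin{equation}\label{Ngrowth}
h(x)\left(N(x+th(x))-N(x)\right)\to2\alpha^2t,
\end{equation}
first for small $t$ and then, by iteration, uniformly for bounded $t$. Together with \eqref{shift}, this extends \eqref{crit} to all bounded complex $w$. On integration, with $N=N(x)$,
\begin{equation}\label{gauss}
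\frac{\rho(s)s^N}{\rho(z)z^N}\to\e^{-(\alpha u+\im\beta)^2-(\alpha w+\beta)^2},\qquad s=z(x,-\im u),\quad z=z(x,w),
\end{equation}
uniformly for bounded complex $u$ and $w$. In these variables, $\d s/(z-s)$ tends to $\d u/(\im w-u)$.

To control the rest of the contour, put $L(y)=\log|\rho(z(y,0))|+N(x)y$. By \eqref{crit}, there is a constant $C_0$ such that
\[
|L'(y)-N(x)+N(y)|\le C_0/h(y)
\]
for large $y$. Fix $\Lambda>2|w|$ with $\alpha^2\Lambda\ge2C_0+2$, and then a large $y_0$ beyond which $|h'|\le1/\Lambda$. If $x,y\ge y_0$ and $|y-x|\ge\Lambda h(x)$, then also $|y-x|\ge\frac12\Lambda h(y)$. Using the monotonicity of $N$, and \eqref{Ngrowth} at both $x$ and $y$, we get
\[
|N(y)-N(x)|\ge\tfrac12\alpha^2\Lambda\max\left(1/h(x),1/h(y)\right).
\]
Hence $L'(y)$ has the sign of $x-y$, and $|L'(y)|\ge1/h(x)$. On this part of $\mathcal C$, the left-hand side of \eqref{gauss} is therefore $\O(\e^{-|y-x|/h(x)})$, while $|\d s/(z-s)|=\O(\d y/h(x))$. The initial part of $\mathcal C$ lies in a disc $|s|\le\e^{y_1}$ with $y_1\geq y_0$, and there $\rho(s)s^N=\O(\e^{L(y_1+1)-N})=o(\e^{L(x)})$, which is negligible. We may thus pass to the limit in \eqref{stieltjes} by dominated convergence. By \eqref{cauchy}, $\mathcal S_N(z)\to\frac12\erfc(-\alpha w-\beta)$.
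\end{proof}

\section{Borel sums with an arbitrary singularity}\label{section3}

From now on the series is $\sum a_nz^{-n-1}$, with Borel transform
\[
B(t)=\sum_{n=0}^\infty b_nt^n,\qquad b_n=\frac{a_n}{n!}.
\]
Like Berry, we consider a single dominant singularity, which we place at $t=1$. Thus we assume, as in singularity analysis \cite{FO1990}, that $B$ is analytic on a set
\[
\Delta=\left\{t:\ |t|\le r_0,\ t\ne1,\ |\arg(t-1)|\ge\psi\right\},\qquad r_0>1,\quad 0<\psi<\tfrac\pi2 .
\]
The singularity may be essential, and it need not be isolated. We denote by $M(d)$ the maximum of $|B(t)|$ for $t\in\Delta$, $|t-1|\ge d$, and by $t_\pm=1+\eta\e^{\pm\im\psi}$ the two corners of $\Delta$ on the circle $|t|=r_0$. By \emph{lateral sums} we mean any functions $f_\pm$ which are analytic in a sector $\Sigma=\{|\arg z|\le\delta,\ |z|\ge s_0\}$ and satisfy there
\[
f_\pm(z)=\int_0^{t_\pm}\e^{-zt}B(t)\d t+\O(\e^{-(1+c)|z|}).
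\]
The usual Borel sums along the rays through $t_\pm$ have this property whenever they exist. We are free to decrease $r_0$ and then $\delta$, and we take $\eta\le\frac12$ and $\delta\le\frac\pi2-\psi$. The quantities $R_N$ and $\mathcal S_N$ are defined by \eqref{defs}, with $f=f_+$ and with the Stokes jump
\[
\rho(z)=f_+(z)-f_-(z)=2\pi\im\e^{-z}g(z).
\]
This equation defines $g$. The jump is now allowed to have zeros.

Our examples will be obtained by prescribing $g$. Suppose that $g$ is analytic on $\widehat{\mathbb C}$ and that $|g(s)|\le C\exp(C|s|^\gamma)$ with $\gamma<1$. Then
\begin{equation}\label{model}
B(t)=\int_0^{+\infty}\e^{-(1-t)s}g(s)\d s,\qquad b_n=\frac1{n!}\int_0^{+\infty}\e^{-s}s^ng(s)\d s,\qquad f(z)=\int_0^{+\infty}\frac{\e^{-s}g(s)}{z-s}\d s
\end{equation}
are the Borel transform, its coefficients and the lateral sum $f_+$ of a series with the jump $2\pi\im\e^{-z}g(z)$; the last path passes above $z$. By rotating the path in the first integral, we see that $B$ continues analytically along every path avoiding $t=1$. Such a series is therefore resurgent.

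The Cauchy--Hadamard formula gives $|b_{n_k}|^{1/n_k}\to1$ along some increasing sequence $n_k$. We exclude long gaps in the series by requiring that this sequence can be chosen so that
\begin{equation}\label{nogaps}
n_{k+1}=\O(n_k),\qquad |b_{n_k}|^{1/n_k}\to1 .
\end{equation}

\begin{theorem}\label{zeros}
Assume \eqref{nogaps}, and let $Z(r)$ be the number of zeros of $\rho$ in $\Sigma$ with $|z|\le r$. If $Z(r)=o(\sqrt r)$, then there are a set $\mathcal N$ of positive integers of density one and points $z_N\sim N$ such that
\begin{equation}\label{berryN}
\mathcal S_N\big(z_N\e^{\im w\sqrt{2/N}}\big)\to\tfrac12\erfc(-w)
\end{equation}
locally uniformly in $w\in\mathbb C$, as $N\to\infty$ in $\mathcal N$. The $z_N$ may be taken to be roots of $N+z\rho'(z)/\rho(z)=0$. If $Z(r)$ is bounded, then $\mathcal N$ contains all large integers.
\end{theorem}

No bound on $B$ near its singularity is assumed here. If a moderate bound is available, then nothing needs to be known about the jump.

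\begin{corollary}\label{moderate}
Suppose that $\log M(d)=o(1/d)$ as $d\to0^+$, and that $|b_{n_k}|\ge\e^{-o(\sqrt{n_k})}$ along an increasing sequence with $n_{k+1}=\O(n_k)$. Then \eqref{berryN} holds along a set of integers of density one.
\end{corollary}

The proofs rely on two lemmata.

\begin{lemma}\label{rep}
For $0<d<\eta$ and $z\in\Sigma$, we have
\begin{equation}\label{gbound}
|g(z)|\le C(1+M(d))\e^{d|z|},
\end{equation}
with $C$ independent of $d$. In particular, $|g(z)|\le\e^{o(|z|)}$. Furthermore,
\begin{equation}\label{bn}
b_n=\frac1{n!}\int_{s_0}^{+\infty}\e^{-s}s^ng(s)\d s+\O(\e^{-cn}),
\end{equation}
and, if $z/N\to1$,
\begin{equation}\label{RN}
R_N(z)=\int_{s_0}^{+\infty}\e^{-s}g(s)\Big(\frac sz\Big)^N\frac{\d s}{z-s}+\O(\e^{-(1+c)N}),
\end{equation}
where the path passes above $z$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the path in $\Delta$ from $t_-$ to $t_+$ which follows the rays $\arg(t-1)=\mp\psi$ and passes to the left of $t=1$ along the circle $|t-1|=d$. The entire functions
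\begin{equation}\label{rho0}
\rho_0(z)=\int_{\mathcal H}\e^{-zt}B(t)\d t,\qquad G(\nu)=\frac1{2\pi\im}\int_{\mathcal H}B(t)t^{-\nu-1}\d t
\end{equation}
do not depend on $d$, and $\rho-\rho_0=\O(\e^{-(1+c)|z|})$ in $\Sigma$. Since $\Re(z(t-1))\ge0$ on the straight parts of $\mathcal H$, we obtain \eqref{gbound}. Closing $\mathcal H$ by an arc of $|t|=r_0$ shows that $b_n=G(n)+\O(r_0^{-n})$. As $2\pi\im\, n!\,G(n)=\int_0^{+\infty}\rho_0(s)s^n\d s$, this proves \eqref{bn}.

Write $B=B_1+B_2$, where
\[
B_1(t)=\frac1{2\pi\im}\int_{\mathcal H}\frac{B(u)}{u-t}\d u=\sum_{n=0}^\infty G(n)t^n .
\]
Then $B_2$ is analytic for $|t|<r_0$. On letting $d\to0$, we see that $B_1$ is analytic off the two segments $[1,t_\pm]$ and vanishes at infinity. For $\arg z=-\pi$, Fubini's theorem gives
\[
F(z):=\frac1{2\pi\im}\int_0^{+\infty}\frac{\rho_0(s)}{z-s}\d s=\int_0^{-\infty}\e^{-zt}B_1(t)\d t .
\]
As $\arg z$ increases to $0$, the $t$-path turns into one that runs to infinity horizontally to the right, above the two segments. We take it through an interior point $t'$ of $\Delta$ close to $t_+$, and keep $\Re t\ge\Re t'>1$ thereafter. For $z/N\to1$, it follows that
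\[
f(z)-F(z)=\int_0^{t'}\e^{-zt}B_2(t)\d t+\O(\e^{-(1+c)N})=\int_0^{r_1}\e^{-zt}B_2(t)\d t+\O(\e^{-(1+c)N}),
\]
with a fixed $r_1\in(1,r_0)$. Let $b_n'=b_n-G(n)=\O(r_0^{-n})$. The last integral differs from $\sum_{n<N}n!b_n'z^{-n-1}$ by
\[
\int_0^{r_1}\e^{-zt}\sum_{n\ge N}b_n't^n\d t-\int_{r_1}^{+\infty}\e^{-zt}\sum_{n<N}b_n't^n\d t .
\]
Both sums are $\O((t/r_1)^N)$ on their ranges, so this is $\O(N!r_1^{-N}(\Re z)^{-N-1})=\O(\e^{-(1+c)N})$. The remainder of $F$ after $N$ terms is exactly $\frac1{2\pi\im}\int_0^{+\infty}\rho_0(s)(s/z)^N(z-s)^{-1}\d s$. We may integrate along a ray with $\arg s=o(1)$ which stays at distance at least $1$ from $z$. Omitting the part $|s|<s_0$ and replacing $\rho_0$ by $\rho$ then changes the integral by $\O(N!(1+c)^{-N}|z|^{-N})$, and \eqref{RN} follows.
\end{proof}

The second lemma is a form of the classical weak-type inequality for the Hilbert transform (cf.~\cite{Loomis1946}).

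\begin{lemma}\label{weak}
Let $\nu_1,\ldots,\nu_m\in\mathbb C$ and $\ell>0$. For all real $\nu$ outside a set of measure at most $17m\ell$,
\[
\bigg|\sum_{j=1}^m\frac1{\nu-\nu_j}\bigg|\le\frac1\ell\qquad\text{and}\qquad\sum_{j=1}^m\frac1{|\nu-\nu_j|^2}\le\frac1{\ell^2}.
\]
\end{lemma}

\begin{proof}
Off the intervals $|\nu-\Re\nu_j|<\ell$, the second sum has integral at most $2m/\ell$. Hence the second inequality fails on a set of measure at most $4m\ell$. For the first, suppose initially that $\Im\nu_j\le0$ for all $j$. Then $F(\nu)=\im\sum(\nu-\nu_j)^{-1}$ has non-negative real part for $\Im\nu\ge0$. For $\lambda>0$, the rational function $F/(F+\lambda)$ has no poles there, and its real part is non-negative, and at least $\frac12$ wherever $|F|\ge\lambda$. By Cauchy's theorem, this real part has integral $\pi m/\lambda$ over $\mathbb R$. Thus $|F|\ge\lambda$ on a set of measure at most $2\pi m/\lambda$. In general, we apply this and its conjugate, with $\lambda=1/(2\ell)$, to the points in the two half-planes. The total exceptional measure is at most $(4+4\pi)m\ell$.
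\end{proof}

\begin{proof}[Proof of Theorem \ref{zeros}]
Fix $\varepsilon\in(0,\frac19)$ with $5\varepsilon<\sin\delta$. For large $r$, let $D_j$ be the disc $|z-r|<j\varepsilon r$. By \eqref{gbound}, the part of the integral in \eqref{bn} outside $[n/2,2n]$ contributes $\O(\e^{-cn})$. Hence there is a point $x_k\in[n_k/2,2n_k]$ with
\begin{equation}\label{lower}
|g(x_k)|\ge\tfrac12|b_{n_k}| .
\end{equation}
By \eqref{nogaps}, some $x_k$ lies in $[r/C,Cr]$. Since $|g|\le\e^{o(r)}$ in the part $r/(2C)\le|z|\le2Cr$ of $\Sigma$, the two-constants theorem shows that $\sup_{D_1}|g|\ge\e^{-o(r)}$.

Let $\zeta_1,\ldots,\zeta_m$ be the zeros of $g$ in $D_4$, so that $m=o(\sqrt r)$, and let $P(z)=\prod_j\left((z-\zeta_j)/r\right)$. We have $|P|\le1$ in $D_5$ and $|P|\ge\varepsilon^m$ on its boundary. Therefore $g=P\e^{\Psi}$ in $D_4$, where $\Re\Psi\le o(r)$ everywhere and $\Re\Psi\ge-o(r)$ at a point of $D_1$. By Harnack's inequality and the usual estimates for derivatives, $\Psi^{(j)}=o(r^{1-j})$ in $D_3$ for $j=1,2,3$. The function $V(z)=z(1-\Psi'(z))$ thus satisfies
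\[
V(z)=z+o(r),\qquad V'(z)=1+o(1),\qquad V''(z)=o(1/r)\qquad(z\in D_3).
\]
For each real $\nu\in[r,(1+\varepsilon)r+1]$, there is consequently a unique $s_\nu=\nu+o(r)$ with $V(s_\nu)=\nu$. If $\zeta_j\in D_3$, then
\[
\frac1{s_\nu-\zeta_j}=\frac{V'(s_\nu)}{\nu-V(\zeta_j)}+o(1/r),
\]
and for the other zeros the left-hand side is $\O(1/r)$. We apply Lemma \ref{weak} to the points $V(\zeta_j)$, with $\ell=r^{3/4}(m+1)^{-1/2}$. It follows that
\begin{equation}\label{good}
\sum_j\frac1{s_\nu-\zeta_j}=o(r^{-1/2}),\qquad\sum_j\frac1{|s_\nu-\zeta_j|^2}=o(r^{-1})
\end{equation}
uniformly for $\nu$ outside a set of measure $17m\ell=o(r)$. We put an integer $N\in[r,(1+\varepsilon)r)$ into $\mathcal N$ if $[N,N+1)$ contains a non-exceptional $\nu$, and we set $z_N=s_\nu$. Letting $r$ run through the powers of $1+\varepsilon$, we obtain a set of density one. If $Z$ is bounded, then $m=0$ for large $r$ and there are no exceptions.

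For $N\in\mathcal N$, consider $J(v)=\rho(z_N\e^v)\e^{Nv}/\rho(z_N)$ with $|v|\le\varepsilon/4$. The derivative of $-s+\Psi(s)+N\log s$ with respect to $\log s$ is $N-V(s)$, whence
\[
J(v)=\frac{P(z_N\e^v)}{P(z_N)}\exp\left(-N(\e^v-1-v)+\O(|v|)+o(N|v|^2)\right).
\]
By \eqref{good}, the first factor tends to $1$ when $v=\O(N^{-1/2})$. By \eqref{good} and the inequality $\log|1+\xi|\le\Re\xi+\frac12|\xi|^2$, its modulus is always at most $\exp(o(\sqrt N|v|+N|v|^2))$. Thus, with $v=u\sqrt{2/N}$, we have $J(v)\to\e^{-u^2}$ locally uniformly in $u\in\mathbb C$, and $J(v)=\O(\e^{-u^2/2})$ for real $v$ with $|v|\le\varepsilon/4$.

We now move the path in \eqref{RN} to the ray $\arg s=\arg z_N$, with an indentation near $z_N$. By \eqref{good}, $|P(z_N)|\ge r^{-m}$, and so $|g(z_N)|\ge\e^{-o(N)}$. In view of \eqref{gbound}, the error term in \eqref{RN} and the part of the path outside $|v|\le\varepsilon/4$ contribute $\O(\e^{-cN})$ relative to $\rho(z)$. Dominated convergence and \eqref{cauchy} give \eqref{berryN}. Finally, by Hurwitz's theorem, $J'$ has a zero with $u=o(1)$, and $z_N$ may be moved to the corresponding point.
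\end{proof}

\begin{proof}[Proof of Corollary \ref{moderate}]
Taking $d=\varepsilon|z|^{-1/2}$ in \eqref{gbound}, with $\varepsilon$ arbitrarily small, gives $|g(z)|\le\e^{o(\sqrt{|z|})}$. By \eqref{lower} and Jensen's inequality, $g$ has $o(\sqrt r)$ zeros in $r\le|z|\le2r$, $|\arg z|\le\delta/2$. Hence Theorem \ref{zeros} applies with $\delta/2$ in place of $\delta$.
\end{proof}

For later use, we record the form that \eqref{RN} takes near $z=N$. Let $h=\sqrt{2/N}$, $z=N\e^{\im hw}$ and $s=N\e^{hu}$, with $w$ in a compact set. Then
\begin{equation}\label{local}
\frac{\e^zR_N(z)}{2\pi\im}=\int_{-1/h}^{1/h}\mathcal K_N(u,w)g(N\e^{hu})\d u+\O(\e^{-cN}),
\end{equation}
where the path has a fixed indentation passing above the points $\im w$, and
\[
\mathcal K_N(u,w)=\frac h{2\pi\im}\,\frac{\exp\left(N(\e^{\im hw}-\im hw)-N(\e^{hu}-hu)\right)}{\e^{h(\im w-u)}-1}\to\frac1{2\pi\im}\frac{\e^{-u^2-w^2}}{\im w-u}.
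\]
On the path, $\mathcal K_N(u,w)=\O(\e^{-|u|^2/2})$. For the series \eqref{model}, the error term in \eqref{local} is uniform over functions $g$ obeying a common bound $C\exp(C|s|^\gamma)$. In particular, if $g(N\e^{hu})$ is bounded on the path and tends to $\e^{2\im\lambda u}$, then by \eqref{cauchy}
\begin{equation}\label{wave}
\frac{\e^zR_N(z)}{2\pi\im}\to\tfrac12\e^{-2\lambda w}\erfc(\lambda-w).
\end{equation}

\begin{remark}
Berry's law can fail when $Z(r)$ is an arbitrarily small multiple of $\sqrt r$. Take $g(s)=\cos(\lambda\sqrt{8s})$ in \eqref{model}, with $\lambda>0$, so that $Z(r)\sim\lambda\sqrt{8r}/\pi$. By \eqref{wave}, every subsequential limit of $\mathcal S_N(N\e^{\im hw})$ is of the form
\[
S(w)=\frac12\,\frac{\e^{\im\vartheta-2\lambda w}\erfc(\lambda-w)+\e^{-\im\vartheta+2\lambda w}\erfc(-\lambda-w)}{\e^{\im\vartheta-2\lambda w}+\e^{-\im\vartheta+2\lambda w}},\qquad\vartheta\in\mathbb R .
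\]
This function approaches both $0$ and $1$ at the rate $\O(\e^{-w^2-2\lambda|w|})$, and so it is not a translate of $\frac12\erfc(-w)$.
\end{remark}

\section{From the late terms to the transition}\label{section4}

We now return to Berry's own argument, in which only the late terms are known. The setting is that of Section \ref{section3}.

\begin{theorem}\label{tauber}
Suppose that $\log M(d)=\O(d^{-p})$ as $d\to0^+$, where $p\ge1$.

\textup{(i)} If $a_n=\O(n!\,n^\mu)$ with $\mu\in\mathbb R$, then for $z=N+\O(\sqrt N)$
\[
R_N(z)=\O\Big(N^\mu|\e^{-z}|\exp\big(CN^{\frac{p-1}{p+1}}\big)\Big).
\]

\textup{(ii)} If $p=1$ and $a_n\sim A\,n!\,n^\mu$ with $A\ne0$ and $\mu\in\mathbb C$, then $\rho(z)\sim2\pi\im Az^\mu\e^{-z}$ for $z=N+\O(\sqrt N)$, and Berry's law \eqref{berry} holds locally uniformly in $w\in\mathbb C$.
\end{theorem}

The exponent in part (i) is exact. For $p>1$, not only the error function but also the principle of summation to the least term can fail, even if the late terms agree with those of Euler's series to all orders.

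\begin{proposition}\label{sharp}
For every $p>1$, there is a resurgent series with $\log M(d)=\O(d^{-p})$ and
\[
a_n=n!\Big(1+\O\big(\exp\big(-cn^{\frac{p-1}{p+1}}\big)\big)\Big),
\]
for which $|R_N(N)|\ge\exp\big(-N+cN^{\frac{p-1}{p+1}}\big)$ for infinitely many $N$.
\end{proposition}

We write $\kappa=p/(p+1)$, so that $\frac12\le\kappa<1$ and $2\kappa-1=(p-1)/(p+1)$. The first step in the following lemma is a version of a theorem of M.~L.~Cartwright \cite{Cartwright1936}.

\begin{lemma}\label{interp}
Let $0<\delta_1<\frac\pi2$ and $\varepsilon=\frac15\sin\delta_1$. Suppose that $F$ is analytic and $|F(\nu)|\le\exp(C|\nu|^\kappa)$ for large $\nu$ with $|\arg\nu|\le\delta_1$. If $F(n)=\O(1)$ along the integers, then
\[
F(x+\im y)=\O(1)\exp\left(Cx^{\kappa-1}|y|\right)
\]
as $x\to+\infty$, uniformly for $|y|\le\varepsilon x$. The same is true with $o(1)$ in both places.
\end{lemma}

\begin{proof}
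For large non-integral $x$, put $W(u)=\e^{-u^2/x}(\sin u)/u$. We integrate
\[
\frac{F(\nu)W(\nu-x)}{(\nu-x)\sin\pi\nu}
\]
around a rectangle with horizontal sides $\Im\nu=\pm\varepsilon x$, whose vertical sides pass through half-integers $x\pm\varepsilon x+\O(1)$. On the boundary, with $u=\nu-x$,
\[
|W(u)/\sin\pi\nu|\le C\exp\left(-|\Im u|-(\Re u)^2/x\right),
\]
so the integral is $\O(\e^{-cx})$. By the residue theorem,
\[
|F(x)|\le C\sum_{|n-x|\le2\varepsilon x}\frac{|F(n)|}{1+(n-x)^2}+\O(\e^{-cx}).
\]
This proves the lemma for $y=0$. Next, consider the upper and lower half-discs with centre $x$ and radius $4\varepsilon x$. The harmonic measure of the semicircle at $x+\im y$ is $\frac4\pi\arctan\frac{|y|}{4\varepsilon x}\le\frac{|y|}{\pi\varepsilon x}<\frac12$. The assertion now follows from the two-constants theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tauber}]
We estimate the function $G$ of \eqref{rho0}, taking $d=|\nu|^{-1/(p+1)}$. On the circular part of $\mathcal H$, we have $|\log t|\le2d$. On the straight parts, $|\log t|\le\eta$ and $|\arg\log t|\le\psi$. Hence, for large $\nu$,
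\[
|G(\nu)|\le\begin{cases}\exp(C|\nu|^\kappa)&\text{if }\;|\arg\nu|\le\frac\pi2-\psi,\\[0.25em] \exp(C|\nu|^\kappa+\eta|\Im\nu|)&\text{if }\;\Re\nu\ge0.\end{cases}
\]
Inserting the Mellin--Barnes integral for $\e^{-zt}$ into \eqref{rho0} gives
\begin{equation}\label{mellin}
g(z)=\frac{\e^z}{2\pi\im}\int_{x-\im\infty}^{x+\im\infty}\Gamma(\nu+1)G(\nu)z^{-\nu-1}\d\nu+\O(\e^{-c|z|}),\qquad x>0 .
\end{equation}
Let $x\to+\infty$ and $z=x+\O(\sqrt x)$. Then $\e^zz^{-x-1}\Gamma(x+1)=\O(x^{-1/2})$ and $|z^{-\im y}|\le\exp(C|y|/\sqrt x)$. Moreover, with an absolute constant $c_1>0$,
\[
\frac{|\Gamma(x+1+\im y)|}{\Gamma(x+1)}=\prod_{k=1}^\infty\Big(1+\frac{y^2}{(x+k)^2}\Big)^{-1/2}\le\exp\left(-c_1\min(y^2/x,|y|)\right).
\]
Let $\varepsilon=\frac15\cos\psi$. As this depends only on $\psi$, we may assume that $r_0$ was chosen so that $\eta<\frac12c_1\varepsilon$. The range $|\Im\nu|>\varepsilon x$ then contributes $\O(\e^{-cx})$ to \eqref{mellin}.

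Under the hypothesis of (i), $G(n)=b_n+\O(r_0^{-n})=\O(n^\mu)$. Applying Lemma \ref{interp} to $\nu^{-\mu}G(\nu)$, and noting that $x^{-1/2}\le x^{\kappa-1}$, we obtain
\[
g(z)=\O(x^{\mu-1/2})\int_{-\infty}^{+\infty}\exp\left(-c_1y^2/x+Cx^{\kappa-1}|y|\right)\d y=\O\left(x^\mu\exp(Cx^{2\kappa-1})\right).
\]
Substitution into \eqref{local} proves (i).

For (ii), we repeat the argument with $G(\nu)-A\Gamma(\nu+\mu+1)/\Gamma(\nu+1)$ in place of $G(\nu)$. This function satisfies the same bounds and is $o(n^{\Re\mu})$ at the integers, and the left-hand side of \eqref{mellin} becomes $g(z)-Az^\mu$. Since $2\kappa-1=0$, the second form of Lemma \ref{interp} gives $g(z)-Az^\mu=o(x^{\Re\mu})$. Thus $g(N\e^{hu})/(AN^\mu)$ is bounded on the path in \eqref{local} and tends to $1$ locally uniformly in $u\in\mathbb C$. By dominated convergence and \eqref{cauchy}, we obtain \eqref{berry}.
\end{proof}

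\begin{proof}[Proof of Proposition \ref{sharp}]
In \eqref{model}, take
\[
g(s)=1+\exp\left(\tfrac14\kappa^2s^{2\kappa-1}\right)\cos(s^\kappa).
\]
Since $|g(s)|\le C\exp(C|s|^\kappa)$, we have $\log M(d)=\O(d^{-p})$. Also,
\[
b_n-1=\Re\frac1{n!}\int_0^{+\infty}\e^{-s}s^n\exp\left(\tfrac14\kappa^2s^{2\kappa-1}+\im s^\kappa\right)\d s .
\]
We rotate the path through the angle $\vartheta=\kappa n^{\kappa-1}$. On the new ray, the integral of $|\e^{-s}s^n|/n!$ is
\[
(\cos\vartheta)^{-n-1}=\exp\left(\left(\tfrac12\kappa^2+o(1)\right)n^{2\kappa-1}\right).
\]
For a small fixed $\varepsilon>0$, the part of the ray with $||s|-n|>\varepsilon n$ contributes $\O(\e^{-cn})$. On the remaining part, the last factor of the integrand has modulus at most $\exp((\frac14\kappa^2-\kappa^2+\O(\varepsilon))n^{2\kappa-1})$. This gives the estimate for $a_n$. On the positive real axis, $\Im R_N(z)=\pi\e^{-z}g(z)$. Since $\cos(N^\kappa)\ge\frac12$ for infinitely many $N$, the lower bound follows.
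\end{proof}

\section{A resurgent series exhibiting every transition}\label{section5}

The following theorem shows that the growth condition in Theorem \ref{tauber}(ii) cannot be weakened at all. It also shows that Theorem \ref{converse} has no counterpart for subsequences.

\begin{theorem}\label{universal}
Let $\omega:(0,1]\to[0,+\infty)$ be any function with $\omega(d)\to+\infty$ as $d\to0^+$. There is a resurgent series, whose Borel transform is singular only at $t=1$, with the following properties.

\textup{(i)} $a_n\sim n!$.

\textup{(ii)} $|B(t)|\le C\e^{\omega(d)/d}$ for $d=|t-1|\le1$, on every sheet.

\textup{(iii)} For every entire function $E$, there is a sequence of integers $N\to\infty$ along which
\[
\rho(z)\sim2\pi\im\e^{-z}\qquad\text{and}\qquad\mathcal S_N(z)\to E(w),\qquad z=N\e^{\im w\sqrt{2/N}},
\]
locally uniformly in $w\in\mathbb C$.
\end{theorem}

In particular, the values $\mathcal S_N(N)$ on the Stokes line, which should tend to $\frac12$ by Dingle's final main rule, are dense in $\mathbb C$. The proof is a Baire category argument of the kind used for universal families \cite{GE1999}. The point is that an oscillation of frequency $\lambda$ in the jump is damped by the factor $\e^{-\lambda^2}$ in the late terms, but not in the remainder.

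For $g$ analytic on $\widehat{\mathbb C}$, with $B$ and $b_n$ given by \eqref{model}, let
\[
\|g\|=\sup_{s\in\widehat{\mathbb C}}|g(s)|\e^{-|s|^{2/3}}+\sup_{0<|t-1|\le1}|B(t)|\e^{-\omega(|t-1|)/|t-1|}+\sup_{n\geq0}|b_n|,
\]
where the second supremum extends over all sheets. The functions of finite norm form a Banach space. For positive integers $N$ and real $\lambda$, we define
\[
g_{N,\lambda}(s)=\Theta(s/N)\exp\big(\lambda^2+\im\lambda(\sqrt{8s}-\sqrt{8N})\big),\qquad\Theta(x)=x\e^{2-2\sqrt x}.
\]
Note that $0\le\Theta(x)\le\Theta(1)=1$ for $x>0$.

\begin{lemma}\label{blocks}
For fixed $\lambda$, we have $\limsup_{N\to\infty}\|g_{N,\lambda}\|\le1$. For fixed $N$ and $\lambda$, the norm of $g_{N,\lambda}$ is finite, and its coefficients $b_n$ tend to $0$.
\end{lemma}

\begin{proof}
With $C$ depending only on $\lambda$, we have $|g_{N,\lambda}(s)|\le CN^{-1}|s|\exp(C\sqrt{|s|})$ on $\widehat{\mathbb C}$, and hence $|B(t)|\le CN^{-1}\e^{C/d}$ for $d=|t-1|\le1$. The first two terms of the norm are therefore $\O(1/N)$, and so is each fixed $b_n$. Now $b_n$ is the expectation of $g_{N,\lambda}(X_n)$, where the random variable $X_n$ has the density $\e^{-s}s^n/n!$. As $n\to\infty$, the ratio $X_n/n$ tends to $1$ in probability, and $\sqrt{8X_n}-\sqrt{8n}$ converges in law to a centred normal variable of variance $2$, whose characteristic function is $\e^{-\lambda^2}$. Since $\Theta$ is a bounded and uniformly continuous function of $\log x$, it follows that $|b_n|=\Theta(n/N)+o(1)$ as $n\to\infty$, uniformly in $N$. This proves the lemma.
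\end{proof}

Let $\mathcal E$ be the space of pairs of entire functions of $w$, with the topology of locally uniform convergence. For real $\lambda$, put
\[
U_\lambda(w)=\e^{\lambda^2-2\lambda w}\left(\tfrac12\erfc(\lambda-w),\,1\right)\in\mathcal E .
\]

\begin{lemma}\label{dense}
For every $\varepsilon>0$, the finite sums $\sum c_jU_{\lambda_j}$ with $\sum|c_j|<\varepsilon$ are dense in $\mathcal E$.
\end{lemma}

\begin{proof}
Otherwise, by the Hahn--Banach theorem, there is a non-zero continuous linear functional $(L_1,L_2)$ on $\mathcal E$ which is bounded on the family $U_\lambda$. The functions $\widehat L_j(\lambda)=L_j(\e^{-2\lambda w})$ are entire and of exponential type. As $\lambda\to+\infty$, the first component of $U_\lambda$ tends to $0$ locally uniformly, so that $\widehat L_2(\lambda)=\O(\e^{-\lambda^2})$. An entire function of exponential type which decays faster than every exponential along a ray vanishes identically. Thus $L_2$ annihilates all polynomials, and $L_2=0$. As $\lambda\to-\infty$, the first component of $U_\lambda$ is $\e^{\lambda^2-2\lambda w}+o(1)$, and the same argument gives $L_1=0$. This is a contradiction.
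\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Let $\mathcal X_0$ be the linear span of the functions $g_{N,\lambda}$, and let $\mathcal X$ be its closure. By Lemma \ref{blocks}, $b_n\to0$ for every element of $\mathcal X$. With $h=\sqrt{2/N}$ and $z=N\e^{\im hw}$, define
\[
T_Ng=\Big(\frac{\e^zR_N(z)}{2\pi\im},\,g(z)\Big)\in\mathcal E .
\]
Near any point of $\widehat{\mathbb C}$, the continuation of the function $f$ in \eqref{model} is an integral along a ray close to the positive axis plus finitely many residues. Hence each $T_N$ is a continuous linear map on $\mathcal X$.

As $N\to\infty$, the function $g_{N,\lambda}(N\e^{hu})$ is bounded for real $u$ and tends to $\e^{\lambda^2+2\im\lambda u}$ locally uniformly in $\mathbb C$. For a fixed $g_0\in\mathcal X_0$, the function $g_0(N\e^{hu})$ is likewise bounded and tends to $0$. By \eqref{local} and \eqref{wave},
\[
T_Ng_{N,\lambda}\to U_\lambda,\qquad T_Ng_0\to0,\qquad T_N1\to U_0 .
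\]
Let $\mathcal U\subset\mathcal E$ be open and non-empty, and let $N_0\geq1$. We claim that the open set $\bigcup_{N\ge N_0}T_N^{-1}(\mathcal U)$ is dense in $\mathcal X$. Given $g_0\in\mathcal X_0$ and $\varepsilon>0$, choose by Lemma \ref{dense} a sum $\sum c_jU_{\lambda_j}\in\mathcal U$ with $\sum|c_j|<\varepsilon$. For large $N$, the function $g_0+\sum c_jg_{N,\lambda_j}$ lies within $\varepsilon$ of $g_0$ by Lemma \ref{blocks}, and $T_N$ maps it into $\mathcal U$. This proves the claim.

The topology of $\mathcal E$ has a countable base. By Baire's theorem, there is a $g_\ast\in\mathcal X$ such that every element of $\mathcal E$ is a subsequential limit of $T_Ng_\ast$. The series \eqref{model} with $g=1+g_\ast$ satisfies (i) and (ii). Along a subsequence for which $T_Ng_\ast\to(E,1)-U_0$, we have $T_Ng\to(E,1)$, which is (iii).
\end{proof}

\section{Conclusions}\label{section6}

Berry's law is usually explained by the universal form of the late terms. We have shown that there is a more elementary reason for it. A change of $|z|$ translates the profile of the Stokes multiplier, while a change of the truncation adds terms whose ratios are powers of $z$. The error function is the only profile compatible with both operations. Dingle's rules follow, and for remainders of Stieltjes type the law is equivalent to the local condition \eqref{crit} on the small exponential.

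The existence of a profile is a separate matter. For Borel sums without long gaps, it can be obstructed only by the zeros of the Stokes jump, and $o(\sqrt r)$ zeros spoil at most a set of truncations of density zero. Factorial-over-power late terms guarantee Berry's law up to the growth rate $\e^{C/d}$ at the Borel singularity, and no further.

Our results concern the leading order, and in Sections \ref{section3}--\ref{section5} we assumed a single dominant singularity. It would be of interest to allow several. It is also natural to ask whether the smoothing functions of the higher-order Stokes phenomenon \cite{HKNOD2025,Nemes2022}, which involve more than one truncation index, are forced in the same way as the error function.

\end{document}
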